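# One-Loop Corrections to $n$-Gluon Amplitudes for Any Helicities, Loop Mass and Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a closed formula for the one-loop QCD amplitudes with any number of gluons in any helicity configuration. It is exact in the dimensional regulator and in the mass of the circulating quark. For two infinite series, the amplitudes with one negative helicity and the chiral-multiplet part of those with two, we reduce the result to scalar integrals with explicit coefficients.

---

Precise predictions for multijet production need more than the finite parts of massless one-loop amplitudes. Higher orders in the regulator $\epsilon$ enter the infrared subtraction of two-loop amplitudes, which have now been evaluated for six gluons [1]. Top-quark loops require the full mass dependence. Bern, Dixon and Kosower obtained the five-gluon helicity amplitudes through $O(\epsilon^0)$ for a massless loop [2]. To that accuracy, the six-gluon amplitudes [3] and the $n$-gluon amplitudes with up to two negative helicities [4–6] have since been found.

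Less is known in closed form beyond that accuracy. Bern and Morgan computed massive loops with four gluons, and with five of equal helicity [7]. Britto, Jehu and Orta obtained the all-plus amplitudes, and the maximally helicity-violating (MHV) amplitudes of $N=4$ super-Yang–Mills theory, for all $n$ and $\epsilon$ [8]. Elvang, Freedman and Kiermaier constructed the single-minus integrand for all $n$, and left its integration open [9]. General integrands can be assembled from cuts [10], and reduction methods [11,12] can integrate any given case.

In this letter we carry out the loop-momentum integration for all $n\ge4$, all helicities, all $\epsilon$ and any loop mass $m$. The result, eq. (7), is a finite sum of standard Feynman-parameter integrals, from bubbles to pentagons, with explicit numerators. We then go to scalar integrals, in eq. (14), for the single-minus amplitudes and the chiral-multiplet MHV amplitudes. To our knowledge, these two series were previously integrated for general $n$ only at $m=0$ and through $O(\epsilon^0)$.

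It suffices to compute the leading-color partial amplitudes $A^{[J]}_{n;1}$ for a two-state particle of spin $J$, because the subleading ones are sums of their permutations [5]. We use the normalization of ref. [2] and its separation into three pieces,

$$
A^{[0]}_{n;1}=A^s,\qquad A^{[1/2]}_{n;1}=-A^f-A^s,\qquad A^{[1]}_{n;1}=A^g+4A^f+(1-\epsilon\delta_R)A^s. \tag{1}
$$

Here $A^g$ comes from an $N=4$ multiplet, $-A^f$ from a chiral multiplet, and $A^s$ from a complex scalar. The four-dimensional helicity scheme has $\delta_R=0$ and the 't Hooft–Veltman scheme has $\delta_R=1$. External momenta are generic, and $\langle ij\rangle[ji]=s_{ij}$.

Write $k_a=x_a-x_{a-1}$ and $x_{ab}=x_a-x_b$. Loop line $a$ lies between gluons $a$ and $a+1$. Its momentum has a four-dimensional part $\ell_a=x_a-x$ and a $(-2\epsilon)$-dimensional part $\mu$, so its inverse propagator is

$$
D_a=\ell_a^2-M,\qquad M=m^2+\mu^2 . \tag{2}
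$$

The $D_a$ are affine functions of five variables, the components of $x$ and $x^2-M$.

In background Feynman gauge, with fermions in second-order form, the integrand is a sum of terms $N_S(x)/\prod_{a\in S}D_a$ over sets $S$ of lines. The polynomial $N_S$ has degree at most $|S|$, $|S|-2$ and $|S|-4$ for the $s$, $f$ and $g$ pieces respectively [5,13]. Call $S$ *trivial* if it has at most one element or consists of two neighboring lines. For nontrivial $S$ with $|S|\le5$, the residue at $D_a=0$, $a\in S$, is the cut $C_S$. It is the state-summed product of four-dimensional trees containing a line of squared mass $M$.

For $m=0$ we quote unrenormalized amplitudes, and trivial sets give scaleless integrals. For $m\neq0$ we subtract at zero momentum, so that the heavy particle decouples. The large-$m$ expansion of the background effective action consists of gauge-invariant operators, of which only ${\rm tr}\,F^2$ is not power suppressed. The subtraction therefore removes the corrections on external legs, and deletes the terms $m^{2l-2\epsilon}$, $l\ge0$, from the large-$m$ expansion of every integral. We denote this linear operation by $\mathcal R$. It annihilates the integrals over trivial sets, and is the identity for $m=0$.

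The cuts can be written down for all three pieces at once. Draw the color-ordered one-loop graphs with vertices of any valence three or higher. As in the MHV rules [14], give each internal momentum $P$ the spinor $|P\rangle=P|\eta]$, the same at both ends of the line, with $\eta$ generic. A vertex off the loop has two negative-helicity legs $i,j$, and equals $\langle ij\rangle^4$ over the cyclic product of its spinor brackets. A line off the loop joins opposite helicities and gives $1/P^2$. Loop line $a$ gives $1/D_a$.

A vertex between loop lines $c$ and $d$, emitting external or internal gluons $P_1,\dots,P_r$, gives
$$1/\big(\langle\ell_cP_1\rangle\langle P_1P_2\rangle\cdots\langle P_r\ell_d\rangle\langle\ell_d\ell_c\rangle\big).$$
It also carries a number $h$ and a $2\times2$ matrix $H$, which depend on the negative helicities among the emitted gluons:

$$
\begin{array}{lll}
\text{none:}& h=\kappa\langle\ell_c\ell_d\rangle, & H=h\,\mathbf 1,\\[2pt]
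\text{one, } j: & h=\langle j\ell_c\rangle\langle j\ell_d\rangle,\quad & H=h\,\mathbf 1+\langle\ell_c\ell_d\rangle\,|j\rangle\langle j|,\\[2pt]
\text{two, } i,j:\quad & h=0, & H=\kappa^{-1}\langle ij\rangle^2\,|\ell_c\rangle\langle\ell_d| .
\end{array} \tag{3}
$$

Here $\kappa^2=-M$, and vertices with more negative helicities vanish. Form $\mathsf h=\prod h$ and $\mathsf H={\rm tr}\prod H$ around the loop, and weight the graph by

$$
W^g=(\mathsf H-2\mathsf h)^2,\qquad W^f=\mathsf h\,(\mathsf H-2\mathsf h),\qquad W^s=2\mathsf h^2 . \tag{4}
$$

Then $C_S$ is the sum of the graphs containing all lines of $S$, with those propagators omitted, evaluated on the cut. The loop measure is $d^{4-2\epsilon}\ell/(2\pi)^{4-2\epsilon}$.

To derive eqs. (3) and (4) we sum over states in Kiermaier's rules for massive $N=4$ trees [15]. These rules were proved in ref. [9] and extend the scalar rules of Boels and Schwinn [16]. They have the denominators above. The numerator of a vertex is a product of two factors, one for each pair of R-symmetry indices, of the form
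$$\delta^{(4)}\Big(\sum_P|P\rangle\theta_P\Big)+K\,\delta^{(2)}\Big(\sum_P\langle qP\rangle\theta_P\Big),\qquad K=\frac{\kappa\langle\ell_c\ell_d\rangle}{\langle q\ell_c\rangle\langle q\ell_d\rangle}.$$
The $\theta$ are Grassmann variables and $q$ is a reference spinor. We have adapted the signs to our metric, so that the scalar three-point vertices equal $-\sqrt2\,\varepsilon^\pm\!\cdot\ell$.

In each factor a leg carries $\theta^1\theta^2$ (type $-$), or $1$ (type $+$), or a single $\theta$. For loop lines with a single $\theta$ the factor is $h$. For loop lines of types $(--,-+,+-,++)$, the three cases of eq. (3) give
$$\big(\langle\ell_c\ell_d\rangle^2,\,K\langle q\ell_c\rangle^2,\,K\langle q\ell_d\rangle^2,\,0\big),\quad \big(0,\,\langle j\ell_c\rangle^2,\,\langle j\ell_d\rangle^2,\,K\langle qj\rangle^2\big),\quad \big(0,0,0,\langle ij\rangle^2\big).$$
By the Schouten identity these are the matrix elements $\kappa^{-1}\langle c_\pm|H|d_\pm\rangle$, where
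$$\langle c_-|=\langle\ell_c|,\quad \langle c_+|=\frac{\kappa\langle q|}{\langle q\ell_c\rangle},\quad |d_-\rangle=|\ell_d\rangle,\quad |d_+\rangle=\frac{\kappa|q\rangle}{\langle\ell_dq\rangle}.$$
Since $|d_-\rangle\langle d_+|+|d_+\rangle\langle d_-|=\kappa\mathbf 1$, the sum over types $\pm$ gives $\mathsf H$. Thus the massive vector and one real scalar together contribute $\mathsf H^2$. Each of the four fermions contributes $-\mathsf{hH}$, and each of the four other scalars $\mathsf h^2$. This is eq. (4).

In order to state the integrated result, complete $\eta$ to a basis $\eta,\eta'$, take generic angle spinors $\xi,\xi'$, and define

$$
y_1=\langle\xi|x|\eta],\qquad y_2=\langle\xi'|x|\eta],\qquad y_3=\langle\xi|x|\eta'],\qquad y_4=\langle\xi'|x|\eta'] . \tag{5}
$$

For $|S|\le5$, the $D_a$ with $a\in S$ and $y_1,\dots,y_{5-|S|}$ are affine coordinates. Indeed, the Jacobians for two to five lines are proportional to $\langle\xi|x_{ab}|\eta]$, $[\eta|x_{ab}x_{ac}|\eta]$, $\varepsilon(\xi\eta,x_{ab},x_{ac},x_{ad})$ and $\varepsilon(x_{ab},x_{ac},x_{ad},x_{ae})$, which are generically nonzero. Solving linear equations therefore expresses everything on the cut $S$ as a function of $y_1,\dots,y_{5-|S|}$. Set

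$$
p_S=C_S(y_1,\dots,y_{5-|S|})-\sum_{d\notin S}\frac{C_{S\cup d}(y_1,\dots,y_{4-|S|})}{D_d\big|_{{\rm cut}\ S}}\,, \tag{6}
$$

with $p_S=C_S$ for $|S|=5$. We show below that $p_S$ is a polynomial obeying the same degree bound as $N_S$. Each of $A^g$, $A^f$ and $A^s$ is then

$$
\boxed{\,A=\frac{i}{(4\pi)^{2-\epsilon}}\,\mathcal R\sum_{S}\int d\alpha_S\left[(-1)^{|S|}\,\Gamma(|S|-2+\epsilon)\,\frac{p_S(\bar x)}{\Delta^{|S|-2+\epsilon}}-\frac{\Gamma(\epsilon-1)}{4}\,\Delta^{1-\epsilon}\,\partial_x^2p_S\right]} \tag{7}
$$

The sum runs over nontrivial sets of two to five lines, and
$$d\alpha_S=\delta\Big(1-\sum\alpha_a\Big)\prod_{a\in S}d\alpha_a,\qquad \bar x=\sum\alpha_ax_a,\qquad \Delta=m^2-\sum_{a<b}\alpha_a\alpha_b\,x_{ab}^2-i0,$$
with $\alpha_a\ge0$. The second term and $\mathcal R$ affect only bubbles. The integrals are those treated in ref. [17], and their types do not depend on $n$.

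The proof has three steps. First, expand $N_S$ in the coordinates just described. Terms containing some $D_a$ cancel a denominator and lose one degree. The remainder depends only on $y_1,\dots,y_{5-|S|}$. If $|S|>5$, use five of the $D_a$ as coordinates, so that the remainder is a constant. Six of the $D_a$ have no common zero at generic momenta, so some linear combination of them equals one, and this reduces constants to scalar pentagons. By induction, the integrand becomes $\sum_{|S|\le5}\tilde p_S/\prod_{a\in S}D_a$, with polynomials $\tilde p_S(y_1,\dots,y_{5-|S|})$ obeying the degree bound.

Second, take the residue on a nontrivial set:

$$
C_S=\tilde p_S+\sum_{S'\supsetneq S}\frac{\tilde p_{S'}}{\prod_{d\in S'\setminus S}D_d}\,. \tag{8}
$$

Regard this as a function of the last variable, $y_{5-|S|}$. No $\tilde p_{S'}$ depends on it. Every $D_d$ is linear in it with nonzero slope, because the Jacobian for $S\cup d$ is nonzero. The sum in eq. (8) thus vanishes at infinity, and has only simple poles, at $D_d=0$. It must equal $\sum_dC_{S\cup d}/D_d$, so $\tilde p_S=p_S$.

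Third, combine denominators with

$$
\sum_a\alpha_aD_a=(x-\bar x)^2+m^2-M-\Delta \tag{9}
$$

and shift $x$ by $\bar x$. The gradients of $y_1$ and $y_2$ are null and mutually orthogonal. For $|S|\ge3$ all contractions of the shifted momentum therefore vanish, leaving $p_S(\bar x)$. A bubble numerator is at most quadratic and has one contraction, $\partial_x^2p_S$. The standard momentum integrals now give eq. (7).

Extracting coefficients from the behavior of cuts at infinity is familiar from ref. [12], and null bases have been used to simplify tensor integrals [18]. The new point is to use the single ordered list (5) for every cut. This collapses the nested subtractions of integrand reduction to eq. (6), and turns the cuts directly into Feynman-parameter polynomials.

For real spinors, that is in signature $(2,2)$, the boxes and pentagons can be absorbed as well. All terms with $|S|\ge3$ in the sum in eq. (7) combine into two-fold integrals of triple cuts,

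$$
-\Gamma(1+\epsilon)\sum_{|T|=3}\int d\alpha_T\,\frac{C_T\big(y_1(\bar x),y_2(\bar x)\big)}{\Delta^{1+\epsilon}}\,. \tag{10}
$$

Each term is an integral over a triangle in the real $(y_1,y_2)$ plane. The integrands are to be added at each point of the plane before integrating, whereupon the poles of the $C_T$ cancel.

To see this, fix generic values of $y_1(\bar x)$ and $y_2(\bar x)$ in the simplex of $S$. The slice is a simple polytope, with a vertex for each triangle $T\subseteq S$ covering the chosen point. Evaluate eq. (9) on the cut $T$ at the same $y_1,y_2$. Then $x-\bar x$ is null, so $\Delta=m^2-M-\sum_{d\in S\setminus T}\alpha_dD_d$ is affine on the slice; this is the linearization of 't Hooft and Veltman [19].

Brion's theorem [20] equates the integral of an exponential over a polytope with the sum of the analytically continued integrals over its vertex cones. It extends to powers of $\Delta$ by Laplace transformation. The cone at $T$ is $\alpha_d\ge0$, and it contributes $-\Gamma(1+\epsilon)\Delta^{-1-\epsilon}p_S/\prod_dD_d$. Summing over $S$ with eq. (8) gives eq. (10).

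We turn to the two explicit series. A run of loop vertices emitting only positive helicities sums to a product of the matrices [9,15]

$$
U_c=\mathbf 1+M\sigma_c|\ell_c\rangle\langle\ell_c|,\qquad \sigma_c=\frac{\langle c\;c{+}1\rangle}{\langle c\,\ell_c\rangle\langle\ell_c\,c{+}1\rangle\,D_c}\,. \tag{11}
$$

Let $\Pi=\langle12\rangle\langle23\rangle\cdots\langle n1\rangle$. With two negative helicities $i,j$, the weight $W^f$ vanishes unless $i$ and $j$ attach directly to different loop vertices. With one negative helicity $j$, the gluon sits either on a loop vertex or on the only vertex off the loop. The graphs then sum to $-\langle ij\rangle^2\phi_0/\Pi$ for $A^f(i^-,j^-)$ and to $2\phi_1/\Pi$ for $A^s(j^-)$, where

$$
\begin{aligned}
\phi_0&=M^{-2}\,\langle i|(U_i\cdots U_{j-1}-\mathbf 1)|j\rangle\,\langle j|(U_j\cdots U_{i-1}-\mathbf 1)|i\rangle,\\[4pt]
\phi_1&=\sum_{c,d}M\sigma_c\sigma_d\,\frac{\langle j\ell_c\rangle^2\langle j\ell_d\rangle^2}{\langle\ell_d\ell_c\rangle}\,\langle\ell_d|U_{d+1}\cdots U_{c-1}|\ell_c\rangle\\
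&\quad+\sum_{c,d}\frac{\langle jP\rangle^4\langle c\;c{+}1\rangle\langle d\;d{+}1\rangle\;{\rm tr}\big(U'_dU_{d+1}\cdots U_{c-1}U'_c-\mathbf 1\big)}{P^2\,\langle cP\rangle\langle P\,c{+}1\rangle\langle dP\rangle\langle P\,d{+}1\rangle}\,.
\end{aligned} \tag{12}
$$

The sums run over blocks $c{+}1,\dots,d$ containing $j$, of length $1$ to $n-1$ in the first and $2$ to $n-2$ in the second. Here $P=x_{dc}$, and a prime means that $|P\rangle$ replaces the spinor of the adjacent gluon in the block. The function $\phi_1$ is the part of the integrand of ref. [9] that has nontrivial cuts.

Define, with $i=j$ in the single-minus case,

$$
\begin{gathered}
w(\lambda)=\langle i\lambda\rangle\langle\lambda j\rangle,\qquad \omega_{rr'}=\frac{w(r)\,w(r')}{\langle rr'\rangle^2},\qquad \gamma_b(\lambda)=\frac{w(\lambda)\,\langle b\;b{+}1\rangle}{\langle b\lambda\rangle\langle\lambda\;b{+}1\rangle},\\
I_S^{(\nu)}=\mathcal R\int\frac{d^{4-2\epsilon}\ell}{i\pi^{2-\epsilon}}\,\frac{M^\nu}{\prod_{a\in S}D_a}\,.
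\end{gathered} \tag{13}
$$

These are scalar integrals: a factor $\mu^2$ or $\mu^4$ is equivalent to $-\epsilon$ or $-\epsilon(1-\epsilon)$ times the integral in two or four more dimensions [7]. The amplitudes are
$$A^f(i^-,j^-)=-\frac{i\,\langle ij\rangle^2}{(4\pi)^{2-\epsilon}\,\Pi}\,\Phi_0,\qquad A^s(j^-)=\frac{2i}{(4\pi)^{2-\epsilon}\,\Pi}\,\Phi_1,$$
with $A^f(j^-)=A^g(j^-)=0$ and

$$
\boxed{\begin{aligned}
\Phi_\nu={}&\frac12\sum_{\{r,r'\}}\omega_{rr'}\,\langle r|x_{rr'}|r']\langle r'|x_{rr'}|r]\;I^{(\nu)}_{r-1,r,r'-1,r'}\\
&+\frac12\sum_{r,b}\langle r|x_{br}|r]\,(\omega_{rb}-\omega_{r,b+1})\;I^{(\nu)}_{r-1,r,b}\\
&+\sum_{r,b}\frac{\langle i|x_{br}|r]\langle rj\rangle}{\langle r|x_{br}|r]}\,\gamma_b(r)\,\big(I^{(\nu)}_{r,b}-I^{(\nu)}_{r-1,b}\big)+\sum_{|S|=4,5}e_S\,I_S^{(\nu+1)} .
\end{aligned}} \tag{14}
$$

The labels $r,r'$ run over positive-helicity gluons. The pair $\{r,r'\}$ is unordered and nonadjacent, and $b\ne r-1,r$. For $\nu=0$, gluons $i$ and $j$ divide the loop into two arcs, and $r'$ and $b$ lie on the arc opposite to $r$.

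The last sum is unrestricted, and $e_S$ is the residue of $\phi_\nu/M^{\nu+1}$ on the cut $S$. For five lines the cut is a single point. For four it is a line, with direction $v$ orthogonal to the momenta entering the box, and $e_S$ is taken at infinity. This limit is the substitution
$$\langle\ell_c\ell_d\rangle\to\langle v\,x_{dc}\rangle,\qquad |\ell_c\rangle\to|v\rangle\ \text{otherwise},\qquad M\to v^2,\qquad D_d\to2v\cdot x_{da}\quad(a\in S).$$

To prove eq. (14) we use the decomposition of ref. [11]. There, each numerator is a sum of powers of $M$ times harmonic polynomials in the loop momentum transverse to the polygon. Nonconstant harmonics integrate to zero. We choose the pentagon numerators proportional to $M^{\nu+1}$, which is allowed because $M\ne0$ on a generic five-line cut.

For $\nu=0$ the degree bound leaves a constant for bubbles, a constant and linear terms for triangles, and in addition a multiple of $M$ for boxes. For $\nu=1$ all nontrivial cuts vanish at $M=0$. Descending from boxes to bubbles, the $M$-independent terms must then vanish, leaving $M$ times the same list. In either case the coefficients of $M^{\nu+1}$ are the $e_S$.

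The other coefficients follow on dividing by $M^\nu$ and setting $M=0$. By eq. (12), the double cut becomes

$$
\gamma_a(\ell_a)\,\gamma_b(\ell_b), \tag{15}
$$

except that for $\nu=0$ it vanishes when $a$ and $b$ lie on the same arc. Its poles occur only where a cut spinor is proportional to that of a neighboring positive-helicity gluon $r$. The triple cuts are therefore supported on the branches $\ell_r=|r\rangle[\chi|$ of the sets $\{r-1,r,b\}$.

Parametrize such a branch by $\zeta=[r\chi]$. Then $|\ell_b\rangle\propto\zeta|r\rangle-x_{br}|r]$, and the triple cut is $\zeta\,w(r)\gamma_b(\ell_b)$. The function $w(r)\gamma_b$ has poles at
$$\zeta=\frac{\langle r'|x_{r'r}|r]}{\langle r'r\rangle},\qquad r'=b,\ b+1,$$
with residues $\pm\,\omega_{rr'}\langle r|x_{br}|r]$ respectively. Each branch contributes to the triangle coefficient half of its $\zeta^0$ term at infinity. This is half the sum of the two residues, which is the second line of eq. (14).

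At either pole the quadruple cut is $w(r)w(r')\zeta\zeta'$, where $\zeta'$ is obtained by exchanging $r$ and $r'$. Each solution of a quadruple cut contributes half its value to the box coefficient, which gives the first line.

Finally, send the loop momentum to infinity on the double cut, along $|\lambda\rangle\langle\lambda|x_{ba}$. Equation (15) becomes $\gamma_a(\lambda)\gamma_b(\lambda)$. Only the bubble coefficient $B_{ab}$ and the linear triangle terms survive, so
$$\gamma_a(\lambda)\gamma_b(\lambda)=B_{ab}+\sum_{r}\rho_r\,\frac{\langle\lambda|x_{ba}|r]}{\langle\lambda r\rangle\langle r|x_{ba}|r]}\,.$$
The sum is over the positive-helicity gluons among $a,a{+}1,b,b{+}1$. Matching poles gives $\rho_a=-w(a)\gamma_b(a)$ and $\rho_{a+1}=w(a{+}1)\gamma_b(a{+}1)$, and likewise with $a\leftrightarrow b$. The left side vanishes at $\lambda=i$. This fixes $B_{ab}$ and gives the bubble terms, completing the proof.

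We have made several checks, all by hand. For MHV helicities, eq. (4) makes each $g$ graph equal to $\langle ij\rangle^4/(2M^2)$ times an all-plus $s$ graph. This is the dimension-shift relation conjectured in ref. [21] and proved in ref. [8].

For $(1^-,2^+,3^+,4^+)$, with $s=s_{12}$, $t=s_{23}$ and $u=s_{13}$, eq. (14) gives

$$
\frac{\Phi_1}{\omega_{24}}=\frac{st}{2}I^{(1)}_{1234}+uI^{(2)}_{1234}-\frac{s(u-t)}{t}I^{(1)}_{123}-\frac{t(u-s)}{s}I^{(1)}_{234}+\frac{u(u-s)}{t^2}I^{(1)}_{13}+\frac{u(u-t)}{s^2}I^{(1)}_{24}. \tag{16}
$$

At $m=0$ this is the all-orders result of ref. [7], where triangles are defined with the opposite sign. At large $m$ and $\epsilon=0$ it tends to $-u^2/(120m^2)$, which has the form required by the operator ${\rm tr}\,F^3$.

For $(1^-,2^-,3^+,4^+,5^+)$ and $m=0$,
$$\Phi_0=\langle12\rangle^2I^{(0)}_{13}+\langle12\rangle\langle24\rangle[45]\langle51\rangle\,\frac{I^{(0)}_{14}-I^{(0)}_{13}}{s_{51}-s_{23}}+O(\epsilon).$$
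Using $\langle24\rangle[45]\langle51\rangle-\langle23\rangle[34]\langle41\rangle=\langle12\rangle(s_{51}-s_{23})$, this reproduces $V^f$ and $F^f$ of ref. [2] after renormalization.

For one negative helicity, $m=0$ and $\epsilon\to0$, summation by parts in eq. (14) yields

$$
A^s(j^-)=\frac{i}{48\pi^2\,\Pi}\Big(\sum_{r<r'}s_{rr'}\,\omega_{rr'}-\sum_{|S|=4}e_S\Big). \tag{17}
$$

Take five angle spinors $(0,1),(1,0),(1,1),(1,2),(1,4)$ and square spinors $(-5,6),(-2,1),(1,0),(0,1),(1,-2)$, with both brackets given by determinants. For $j=1$ we have $\Pi=-2$, and the first sum is $17/12$. The boxes with massive corners $(12),(23),(34),(45),(51)$ have $e_S=\frac{25}{42},\frac12,-\frac94,\frac12,\frac12$. The amplitude is $-\frac{11}{14}\cdot\frac{i}{48\pi^2}$, in agreement with eq. (4) of ref. [2].

At the same point, the corresponding coefficients for $A^f(1^-,2^-)$ are $2,2,-12,3,2$. At large $m$ they contribute $-1/(2m^2)$ to $\Phi_0$, and the bubbles contribute $+1/(2m^2)$. The cancellation is required, since a supersymmetric loop cannot generate ${\rm tr}\,F^3$.

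In QCD with $N$ colors, the leading partial amplitude is $A^{[1]}_{n;1}+N^{-1}\sum_qA^{[1/2]}_{n;1}(m_q)$, with the gluon loop at $m=0$. With $n_f$ massless flavors, $\overline{\rm MS}$ renormalization subtracts $\frac{n-2}{2}\big(\frac{11}{3}-\frac{2n_f}{3N}\big)\frac{c_\Gamma}{\epsilon}A_n^{\rm tree}$, with $c_\Gamma$ as in ref. [2]. Equations (7) and (14) hold for physical momenta, whereas eq. (10) has been derived only for real spinors. For $A^s$ with two or more negative helicities, and $A^f$ with three or more, our result is eq. (7); we have not collected it into coefficients of scalar integrals. By eq. (11), the number of matrix products it contains grows only polynomially with $n$ at any fixed number of negative helicities.
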